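\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{enumitem}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Seq}{Seq}
\DeclareMathOperator{\App}{App}
\DeclareMathOperator{\cl}{cl}
\newcommand{\id}{\mathrm{id}}
\newcommand{\RCA}{\mathrm{RCA}}
\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\WWKL}{\mathrm{WWKL}}
\newcommand{\ACA}{\mathrm{ACA}}
\newcommand{\SADS}{\mathrm{SADS}}
\newcommand{\LPO}{\mathrm{LPO}}
\newcommand{\LLPO}{\mathrm{LLPO}}
\newcommand{\CARD}{\mathrm{CARD}}
\newcommand{\Path}{\mathrm{PATH}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\Cantor}{2^{\N}}
\newcommand{\leW}{\leq_{\mathrm{W}}^{*}}
\newcommand{\nleW}{\nleq_{\mathrm{W}}^{*}}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\cone}{\models^{*}}
\newcommand{\seg}[2]{\overline{#1}#2}
\newcommand{\norm}[1]{\lVert #1 \rVert}
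\newcommand{\F}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Classical proofs, reversals, and Weihrauch reducibility]{The characterization of\\classical proofs and reversals of sequential statements\\by Weihrauch reducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
	We characterize classical implications of reverse mathematics, in $\omega$-models on a cone, by continuous Weihrauch reducibility. For every problem whose solutions are natural numbers, the sequential form implies $\WKL_0$, resp.~$\ACA_0$, if and only if a single use of the problem solves a member of an explicit family of omniscience principles. Such a statement implies $\WKL_0$ as soon as it implies $\WWKL_0$, and it implies $\ACA_0$ as soon as it implies Ramsey's theorem for pairs. We also show that classical proofs of sequential statements in $\WWKL_0$ and $\WKL_0$ yield Weihrauch reductions, and we give a classical characterization of generalized Weihrauch reducibility between arbitrary problems.
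\end{abstract}

\maketitle

\section{Introduction}

A theorem $\forall x (A(x) \to \exists y B(x, y))$ determines a \emph{problem} $P$: given an \emph{instance} $x$ with $A(x)$, find a \emph{solution} $y$ with $B(x, y)$. There are two established ways to compare such theorems. In reverse mathematics, one proves an implication classically, with any number of case distinctions and any number of appeals to the premise. In a Weihrauch reduction, one uses the premise once, and translates instances and solutions by two fixed programs.

The usual bridge between the two is the \emph{sequential form}
\begin{equation*}
	\Seq(P) :\equiv \forall (x_n)_{n} \bigl(\forall n\, A(x_n) \to \exists (y_n)_{n} \forall n\, B(x_n, y_n)\bigr)\text{.}
\end{equation*}
A reduction of $Q$ to $P$ shows that $\Seq(P)$ implies $\Seq(Q)$. In practice, the reverse mathematics of $\Seq(P)$ closely follows the Weihrauch degree of $P$ (cf.~\cite{DDHMS}, \cite{FY}, and \cite{BGP}). Our goal is to prove that it has to, i.e.~to recover reductions from classical implications.

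\subsection*{Earlier characterizations}

Kuyper \cite{kuyper} proposed to characterize Weihrauch reducibility by provability in intuitionistic and affine calculi. Uftring \cite{uftring} gave counterexamples to these proposals, and proved that formalized Weihrauch reducibility coincides with provability in a linear variant of arithmetic in all finite types. Hirst and Mummert \cite{HM} and Dorais \cite{dorais} showed that, for suitable formulas, an intuitionistic proof of $P$ yields a classical proof of $\Seq(P)$.

All these results start from a proof in a restricted logic. They do not apply to the classical proofs that reverse mathematics actually produces. We keep classical logic, and even allow all implications that hold in $\omega$-models. The price is an oracle. We write $S \cone T$ if every $\omega$-model of $S$ that contains some fixed set satisfies $T$, and $\leW$ for Weihrauch reducibility relative to some oracle, i.e.~for continuous Weihrauch reducibility.

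\subsection*{Using bushy trees to extract reductions from reversals}

A problem is \emph{first-order} if its solutions are natural numbers. Two families of such problems will matter. In both, we have to name a number below $k$ that differs from a forbidden value. In $\LLPO_k$, the forbidden value may be announced at some time, or never. In $\CARD_k$, it is the limit of a nondecreasing sequence. For $k = 2$, these are the omniscience principles $\LLPO$ and $\LPO$.

Our main result (Theorems \ref{thm:wkl} and \ref{thm:aca}) is that, for \emph{every} first-order problem $P$,
\begin{alignat*}{2}
	\exists k\ \LLPO_k \leW P &\iff \Seq(P) \cone \WKL_0 &&\iff \Seq(P) \cone \WWKL_0\text{,}\\
	\exists k\ \CARD_k \leW P &\iff \Seq(P) \cone \ACA_0 &&\iff \Seq(P) + \WKL_0 \cone \SADS\text{.}
\end{alignat*}
Here, $\SADS$ is the stable ascending or descending sequence principle, a weak consequence of Ramsey's theorem for pairs. The sets of solutions may be infinite, and neither definability nor determinacy is assumed.

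The first two columns eliminate contraction and excluded middle. A classical reversal may apply $P$ to infinitely many instances at once, do so repeatedly, and argue nonuniformly in between. Nevertheless, it can always be replaced by one that rests on a single uniform use of $P$. The last two columns exhibit two gaps: these sequential statements cannot reach $\WWKL_0$ without reaching $\WKL_0$, and they cannot reach Ramsey's theorem for pairs without reaching $\ACA_0$.

For the proof, we show that a problem without the respective reduction has, for each $k$, finite lists of candidates for its solution sets such that any $k$ candidates intersect. In the case of $\CARD_k$, these lists are found using Weak K\H{o}nig's Lemma and a fixed point argument. The lists define norms, and forcing with trees that are bushy with respect to these norms gives the required $\omega$-models.

\subsection*{Using Baire category to extract reductions from proofs}

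We also treat implications in the other direction (Theorem \ref{thm:proofs}). Here, $P$ may be first-order, or have solutions in Baire space that are described by a $\Pi^0_2$-formula $B$. The set of instances is again arbitrary. We show that $\WKL_0 \cone \Seq(P)$ holds if and only if $P$ reduces to Weak K\H{o}nig's Lemma. Similarly, $\WWKL_0 \cone \Seq(P)$ holds if and only if $P$ has Las Vegas algorithms, in the sense of \cite{BGH} and relative to an oracle, with arbitrarily small probability of failure.

For arithmetical problems, all these implications can be read as classical provability from true $\Pi^1_1$-axioms (Corollary \ref{cor:provable}). In the last section, we show that the oracle cannot be removed, and that the main result fails for solutions in Baire space. For arbitrary problems, we prove a different statement: generalized Weihrauch reducibility coincides with classical implication in the presence of an arbitrary auxiliary function (Theorem \ref{thm:general}).

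\subsection*{Further literature}

The closest earlier results concern the boundary between continuous and discontinuous problems. Pauly and Sold\`a \cite{PS} determined the least discontinuous first-order problem, and proved that a problem with solutions below $k$ is discontinuous if and only if $\LLPO_k$ reduces to it. This gives Theorem \ref{thm:wkl} for a fixed finite set of possible solutions, and Theorem \ref{thm:proofs} a) for first-order problems. Under determinacy, Theorem \ref{thm:proofs} a) follows for all problems from work of Brattka \cite{brattkaDIS, brattkaStash}. Parallelizations of single-valued functions were analyzed by Kihara \cite{kihara}.

Bushy trees go back to Kumabe (cf.~\cite{KM}). Ambos-Spies, Kjos-Hanssen, Lempp, and Slaman \cite{AKLS} used them to show that diagonally noncomputable functions do not yield $\WWKL_0$. This is the case of Theorem \ref{thm:wkl} for one particular problem, and Lemma \ref{lem:forcing} a) adapts their argument. Measuring the branching of trees by norms is a standard device in set theory \cite{RS}. Separating principles by preserving hyperimmunity is a method of Patey \cite{patey}.

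\section{Problems and their Sequential Forms}

We work in ZFC. We identify $n$ with $\{0, \dots, n-1\}$ and write $\seg{x}{n}$ for the initial segment of $x \in \Baire$ of length $n$. Tuples and sequences in $\Baire$ are coded by elements of $\Baire$. A \emph{$\Pi^0_1(w)$-class} is always a subset of $\Cantor$, which carries the fair coin measure.

\begin{definition}[Problems]
	A \emph{problem} $P$ consists of a set $\dom(P) \subseteq \Baire$ of instances and a nonempty set $P(x)$ of solutions for each instance $x$. The solutions lie either in $\Baire$ or in $\N$. In the latter case, $P$ is \emph{first-order}.

	We write $Q \leW P$ if there are partial continuous maps $H$ and $K$ such that, for every $x \in \dom(Q)$, we have $H(x) \in \dom(P)$ and $K(x, y) \in Q(x)$ for all $y \in P(H(x))$. We call $P$ \emph{continuous} if $P \leW \id$, i.e.~if a continuous map on $\dom(P)$ selects solutions.
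\end{definition}

Recall that a partial map on $\Baire$ is continuous if and only if it is a restriction of a Turing functional with some fixed oracle.

\begin{definition}[Implication on a cone]
	An \emph{ideal} is a nonempty subset of $\Baire$ closed under $\oplus$ and downwards under $\leT$. These are the $\omega$-models of $\RCA_0$. An ideal satisfies
	\begin{itemize}
		\item $\Seq(P)$ if, for each sequence $(x_n)_n$ of instances in it, it contains a sequence $(y_n)_n$ with $y_n \in P(x_n)$ for all $n$,
		\item $\WKL_0$ if it meets every nonempty $\Pi^0_1(w)$-class for each $w$ in it,
		\item $\WWKL_0$ if it meets every such class of positive measure,
		\item $\ACA_0$ if it is closed under the Turing jump,
		\item $\SADS$ if, for each linear order of type $\omega + \omega^*$ in it, it contains an infinite ascending or descending sequence.
	\end{itemize}
	We write $S \cone T$ if there is a $z$ such that every ideal that contains $z$ and satisfies $S$ also satisfies $T$.
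\end{definition}

If $P$ is given by arithmetical formulas, these notions agree with satisfaction in $\omega$-models. In particular, an ordinary proof of $S \to T$ in $\RCA_0$ then gives $S \cone T$.

\begin{definition}[Omniscience and choice]
	Let $k \geq 2$ and $0 \leq \delta \leq 1$.
	\begin{itemize}
		\item An instance of $\LLPO_k$ is a sequence $p \colon \N \to k+1$ with at most one nonzero entry. Its solutions are all $j < k$ such that $j + 1$ does not occur in $p$.
		\item An instance of $\CARD_k$ is a nondecreasing sequence $c \colon \N \to k$. Its solutions are all $j < k$ with $j \neq \lim c$.
		\item An instance of $\Path_\delta$ is a nonempty closed set $C \subseteq \Cantor$ of measure at least $\delta$, given by an enumeration of cylinders that exhaust its complement. Its solutions are the elements of $C$.
	\end{itemize}
\end{definition}

The problems $\LLPO_k$ were studied in \cite{weihrauch}, and are also known as $\mathrm{ACC}_k$. The problem $\Path_0$ is Weak K\H{o}nig's Lemma, and $\Path_1$ is continuous.

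A function $f$ is \emph{DNC relative to $w$} if there is no $e$ with $f(e) = \varphi^w_e(e)$. We use the following known results in their relativized forms.

\begin{theorem}\label{thm:known}
	Let $w \in \Baire$.
	\begin{enumerate}[label=\alph*)]
		\item \textup{(Friedberg and Jockusch, \cite{jockusch})} If $f \colon \N \to k$ is DNC relative to $w$, then $w \oplus f$ computes an element of every nonempty $\Pi^0_1(w)$-class.
		\item \textup{(Kummer, \cite{kummer})} Let $A \subseteq \N$ and $m \geq 1$. If $h$ assigns to each $m$-element set $D \subseteq \N$ a number $h(D) \leq m$ with $h(D) \neq \lvert A \cap D \rvert$, then $A \leT h$.
		\item \textup{(Jockusch and Soare, \cite{JS})} Every nonempty $\Pi^0_1(w)$-class has an element $g$ such that each function computable in $w \oplus g$ is pointwise bounded by a function computable in $w$.
		\item \textup{(cf.~\cite{simpson}, \cite{YS}, and \cite{DH})} If $g \in \Cantor$ is DNC, resp.~Martin-L\"of random, relative to $w$, then there is an ideal that contains $w$, satisfies $\WKL_0$, resp.~$\WWKL_0$, and has only elements computable in $w \oplus g$.
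		\item \textup{(cf.~\cite{DH})} Some nonempty $\Pi^0_1(w)$-class consists of Martin-L\"of randoms relative to $w$. Each of its nonempty $\Pi^0_1(w)$-subclasses has positive measure.
		\item \textup{(Tennenbaum and Denisov, cf.~\cite{HS})} Some $w$-computable linear order on $\N$ of type $\omega + \omega^*$ has no $w$-computable infinite ascending or descending sequence.
	\end{enumerate}
\end{theorem}

These results already take us from reductions to implications.

\begin{lemma}\label{lem:easy}
	Let $P$ be any problem.
	\begin{enumerate}[label=\alph*)]
		\item If $P$ is continuous, then $\RCA_0 \cone \Seq(P)$.
		\item If $P \leW \Path_\delta$ for all $\delta < 1$, then $\WWKL_0 \cone \Seq(P)$.
		\item If $P \leW \Path_0$, then $\WKL_0 \cone \Seq(P)$.
		\item If $\LLPO_k \leW P$ for some $k$, then $\Seq(P) \cone \WKL_0$.
		\item If $\CARD_k \leW P$ for some $k$, then $\Seq(P) \cone \ACA_0$.
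	\end{enumerate}
\end{lemma}

\begin{proof}
	In each case, let $z$ compute the maps involved, and consider an ideal containing $z$. Part a) is immediate. For c), a sequence $u$ of instances is mapped to a sequence of nonempty closed sets. Their product is a nonempty $\Pi^0_1(u \oplus z)$-class, and each of its elements computes, together with $u \oplus z$, a sequence of solutions. For b), we do the same with $\delta = 1 - 2^{-n-2}$ for the $n$-th instance. The product then has measure at least $1/2$.

	For d), the ideal satisfies $\Seq(\LLPO_k)$ if it satisfies $\Seq(P)$. Given $w$, let the $e$-th instance forbid $\varphi^w_e(e)$ if this converges to a value below $k$, and apply Theorem \ref{thm:known} a). For e), we use one instance of $\CARD_k$ for each set $D$ with $k - 1$ elements. Its $t$-th entry is the number of elements of $D$ that have entered the jump $w'$ by stage $t$. By Theorem \ref{thm:known} b), a sequence of solutions computes $w'$.
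\end{proof}

\section{Extracting Reductions from Classical Proofs}

In this section, we prove the converses of Lemma \ref{lem:easy} a)--c). We first remove the dependence of the program on the path that is supplied by the axiom, and then its dependence on the instance.

\begin{definition}[Tame problems]
	A problem $P$ is \emph{tame} if it is first-order, or if there is a $G_\delta$-set $G \subseteq \Baire \times \Baire$ with $P(x) = \{y : (x, y) \in G\}$ for all $x \in \dom(P)$.

	We say that $w$ \emph{$\delta$-solves} a set $S \subseteq \Baire$ if there are a nonempty $\Pi^0_1(w)$-class $C$ of measure at least $\delta$ and a Turing functional $\Phi$ with $\Phi^{w \oplus g} \in S$ for all $g \in C$.
\end{definition}

\begin{lemma}\label{lem:oneFunctional}
	Let $S \subseteq \Baire$ be a $\Pi^0_2(w)$-set or a product $\prod_n S_n$ of arbitrary subsets of $\N$. Let $(T, \delta)$ be one of $(\RCA_0, 1)$, $(\WKL_0, 0)$, and $(\WWKL_0, \delta)$ with $\delta < 1$. If every ideal that contains $w$ and satisfies $T$ meets $S$, then $w$ $\delta$-solves $S$.
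\end{lemma}

\begin{proof}
	For $\RCA_0$, the set $S$ has a $w$-computable element, and we take $C = \Cantor$. In the other cases, we force with $\Pi^0_1$-classes as in \cite{JS}.

	For each functional $\Phi$, the set of all $g$ on which $\Phi$ \emph{fails}, i.e.~for which $\Phi^{w \oplus g}$ is partial or lies outside $S$, is a union of $\Pi^0_1(w)$-classes. For a $\Pi^0_2(w)$-set $S$, this holds because failure is a $\Sigma^0_2(w)$-property. For a product, we take the classes ``$\Phi^{w \oplus g}(n)$ diverges'' and, for each $b \notin S_n$, ``$\Phi^{w \oplus g}(n)$ diverges or equals $b$''.

	Let $C_0$ be the class of all $\{0,1\}$-valued DNC functions relative to $w$ if $T = \WKL_0$, and the class from Theorem \ref{thm:known} e) if $T = \WWKL_0$. Assume that each functional fails somewhere on each nonempty $\Pi^0_1(w)$-subclass of $C_0$. Then there are nonempty $\Pi^0_1(w)$-classes $C_0 \supseteq C_1 \supseteq \dots$ such that the $e$-th functional fails everywhere on $C_{e+1}$. For $g$ in their intersection, $w \oplus g$ computes no element of $S$. This contradicts Theorem \ref{thm:known} d).

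	Hence, some $\Phi$ succeeds everywhere on some nonempty $\Pi^0_1(w)$-class $C \subseteq C_0$. This settles the case of $\WKL_0$. For $\WWKL_0$, the class $C$ has positive measure. By Lebesgue's density theorem, $\{g : \sigma * g \in C\}$ has measure at least $\delta$ for some finite string $\sigma$. We use this class, and let the functional prefix $\sigma$ to $g$.
\end{proof}

\begin{lemma}\label{lem:category}
	Let $P$ be tame and $X = \dom(P)$. If $P$ is not first-order, assume that its set $G$ is $\Pi^0_2(z)$. If, for every $u \in X^{\N}$, the oracle $u \oplus z$ $\delta$-solves the set of all sequences of solutions for $u$, then $P \leW \Path_\delta$.
\end{lemma}

\begin{proof}
	We may assume $X \neq \emptyset$. We give $X$ the \emph{discrete} topology, so that $X^{\N}$ is completely metrizable. There are only countably many pairs of an index for a class and a functional. By Baire's theorem, there are $p \in X^m$ and one such pair that works for a set $A$ of sequences which is dense above $p$. We write $C^u$ for the class defined by this index from $u \oplus z$, and $\Phi$ for the functional.

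	A \emph{condition} $q$ is a finite list of initial segments of elements of $X$. We extend a condition by extending its entries and adding new ones. For $x \in X$, consider the partial description of a sequence whose first $m$ components are $p$, whose next component is $x$, and whose following components begin with the entries of $q$. By density, we have:
	\begin{equation}\tag{$*$}
		\text{for all $x \in X$ and all $q$, some $u \in A$ fits the description $(p, x, q)$.}
	\end{equation}
	Let $C(x, q)$ be the closed set obtained by removing only those cylinders whose removal is computed from $z$ and this description. It shrinks when $q$ is extended. It contains $C^u$ for each $u$ as in ($*$), so it is nonempty and has measure at least $\delta$. Likewise, let $\Phi(x, q, g)$ be the initial part of the output of $\Phi$ for the component $x$ that is computed from $z$, $g$, and the description. A numerical output counts as a string of length one.

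	Let $w$ compute $z$, $p$, and the set of all initial segments of elements of $X$. Fix $x \in X$. Everything that follows is uniform in $x \oplus w$. We say that $q$ \emph{secures} a set $E$ of strings if $\Phi(x, q, g)$ has an initial segment in $E$ for every $g \in C(x, q)$. This is preserved by extending $q$. By compactness, it is semidecidable from an enumeration of $E$. Moreover:
	\begin{equation}\tag{$\dagger$}
		\parbox{0.8\linewidth}{if every solution for $x$ has an initial segment in $E$, then every condition has an extension that secures $E$.}
	\end{equation}
	Indeed, take $u$ from ($*$). Each $g \in \Cantor$ is either removed from $C^u$ or leads to an output with an initial segment in $E$. By compactness, finitely many computations account for all $g$. We extend the condition by the finite part of $u$ that they use.

	Assume that $P$ is not first-order. Then we can enumerate sets $E_n$ of strings of length at least $n$ such that $y \in P(x)$ if and only if $y$ has an initial segment in each $E_n$. Using ($\dagger$), we compute successive extensions $q_0, q_1, \dots$ such that $q_n$ secures $E_n$. The decreasing intersection $\bigcap_n C(x, q_n)$ is an instance of $\Path_\delta$. For each of its elements $g$, the union of the outputs $\Phi(x, q_n, g)$ is a solution for $x$.

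	Assume that $P$ is first-order. We have no description of $P(x)$ in this case. By ($\dagger$) and compactness, we can find a condition $q_0$ that secures a finite set $D_0 \subseteq \N$. Having found $q_i$ and $D_i$, we search for an extension $q_{i+1}$ that secures a proper subset $D_{i+1}$ of $D_i$. Let $(q_l, D_l)$ be the last pair that is ever found. By ($\dagger$), some extension of $q_l$ secures $P(x)$, and hence $D_l \cap P(x)$. Therefore, $D_l \subseteq P(x)$. Without knowing $l$, we can enumerate the complement of $\bigcap_{i \leq l} C(x, q_i) = C(x, q_l)$, which is an instance of $\Path_\delta$. For each of its elements $g$, we have $\Phi(x, q_0, g) = \Phi(x, q_l, g) \in D_l \subseteq P(x)$.
\end{proof}

\begin{theorem}\label{thm:proofs}
	Let $P$ be a tame problem.
	\begin{enumerate}[label=\alph*)]
		\item $\RCA_0 \cone \Seq(P)$ if and only if $P$ is continuous.
		\item $\WWKL_0 \cone \Seq(P)$ if and only if $P \leW \Path_\delta$ for all $\delta < 1$.
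		\item $\WKL_0 \cone \Seq(P)$ if and only if $P \leW \Path_0$.
	\end{enumerate}
\end{theorem}

\begin{proof}
	One direction is Lemma \ref{lem:easy}. For the other, let $z$ witness the implication. If $P$ is not first-order, enlarge $z$ so that $G$ is $\Pi^0_2(z)$. For each sequence $u$ of instances, the set of sequences of solutions is a product of subsets of $\N$ or a $\Pi^0_2(u \oplus z)$-set. We apply Lemma \ref{lem:oneFunctional} with $w = u \oplus z$, and then Lemma \ref{lem:category}.
\end{proof}

\section{Conflicts and Approximations}

We now turn to reversals. Throughout this section, $P$ is an arbitrary first-order problem. We show that the absence of a reduction from $\LLPO_k$ or $\CARD_k$ gives positive information about the solution sets of $P$.

\begin{definition}[Conflicts]
	Let $s$ be a string of length $n$, and $k \geq 2$. For $a \subseteq n$, we put
	\begin{equation*}
		X_{s, a} := \{x \in \dom(P) : \seg{x}{n} = s \text{ and } P(x) \cap n = a\}\text{.}
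	\end{equation*}
	A \emph{$k$-conflict} at $s$ is a sequence $\pi = (a_0, \dots, a_{k-1})$ of subsets of $n$, not necessarily distinct, with empty intersection. We write $\pi(j)$ for $a_j$. By downward recursion on $j < k$, we define
	\begin{equation*}
		F^\pi_k := \Baire\text{,} \qquad Y^\pi_j := X_{s, a_j} \cap F^\pi_{j+1}\text{,} \qquad F^\pi_j := \cl(Y^\pi_j)\text{,}
	\end{equation*}
	where $\cl$ is the closure in Baire space. Thus, $F^\pi_0 \subseteq F^\pi_1 \subseteq \dots \subseteq F^\pi_k$. The conflict is \emph{realized} if all sets $X_{s, a_j}$ are nonempty. It is \emph{chained} if $F^\pi_0$ is nonempty.
\end{definition}

A conflict only concerns solutions below $n$, so a solver can evade it by giving a large answer. The next lemma shows that this does not help: a large answer tells us to read the input for longer.

\begin{lemma}\label{lem:conflict}
	Let $x \in \dom(P)$ and $k \geq 2$.
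	\begin{enumerate}[label=\alph*)]
		\item If there is a realized $k$-conflict at $\seg{x}{n}$ for every $n$, then $\LLPO_k \leW P$.
		\item If there is a chained $k$-conflict at $\seg{x}{n}$ for every $n$, then $\CARD_{k+1} \leW P$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	Let $\pi_n$ be the given conflict at $\seg{x}{n}$. Choose $\gamma_n \colon \N \to k$ with $b \notin \pi_n(\gamma_n(b))$ for all $b < n$. Let $\gamma$ be a cluster point of $(\gamma_n)_n$ in the compact space $k^{\N}$. For each $t$, choose $n_t \geq t$ such that $\gamma_{n_t}$ and $\gamma$ agree below $t$. We abbreviate $X_{s, a}$ for $s = \seg{x}{n_t}$ and $a = \pi_{n_t}(j)$ by $X^t_j$. Then we have:
	\begin{equation}\tag{$\ddagger$}
		\text{if $x' \in X^t_j$, $b \in P(x')$, and $b < t$, then $\gamma(b) \neq j$.}
	\end{equation}
	\begin{enumerate}[label=\alph*)]
		\item Let $H$ map the zero sequence to $x$, and the instance $p$ with $p(t) = j + 1$ to a fixed element of $X^t_j$. This is continuous since $n_t \geq t$. Given $b \in P(H(p))$, we read $p(0), \dots, p(b)$. If we see a forbidden value, we return a different number below $k$. Otherwise, we return $\gamma(b)$, which is correct by ($\ddagger$).

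		\item Again, $H$ maps the zero sequence to $x$. For any other instance $c \colon \N \to k+1$, let $t$ be least with $c(t) > 0$. Let $Y_j \subseteq X^t_j$ be the sets belonging to $\pi_{n_t}$. We have $Y_0 \neq \emptyset$ and $Y_j \subseteq \cl(Y_{j'})$ for $j \leq j' < k$. Hence, we can choose points $x_r \in Y_{c(r) - 1}$ for $r \geq t$ as follows. The point $x_r$ depends only on $c(0), \dots, c(r)$, the points $x_r$ and $x_{r+1}$ agree below $r$, and they are equal if $c(r) = c(r+1)$. Let $H(c)$ be their eventual value. Then $H$ is continuous, and $H(c) \in X^t_j$ for $j + 1 = \lim c$.

		Given $b \in P(H(c))$, we return $0$ if $c(b) > 0$, and $\gamma(b) + 1$ otherwise. The first answer is correct since $c$ is nondecreasing. The second is correct if $c$ is the zero sequence. In the remaining case, we have $b < t$, and ($\ddagger$) gives $\gamma(b) + 1 \neq \lim c$.\qedhere
	\end{enumerate}
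\end{proof}

\begin{definition}[Approximations]
	A \emph{$k$-approximation} of a set $S \subseteq \N$ is a pair $(n, \F)$, where $\F$ is a family of subsets of $n$ such that
	\begin{itemize}
		\item $S \cap n \in \F$, and
		\item any $k$ members of $\F$, not necessarily distinct, have a common element.
	\end{itemize}
	The instances of the problem $\App(P)$ are all pairs $(x, k)$ with $x \in \dom(P)$ and $k \geq 2$. The solutions are the $k$-approximations of $P(x)$.
\end{definition}

An approximation does not reveal which of its members is the true one. For this reason, $\App(P)$ can be easy even if $P$ is arbitrarily complicated.

\begin{lemma}\label{lem:approx}\mbox{}
	\begin{enumerate}[label=\alph*)]
		\item If $\LLPO_k \nleW P$ for all $k$, then $\App(P)$ is continuous.
		\item If $\CARD_k \nleW P$ for all $k$, then $\App(P) \leW \Path_0$.
	\end{enumerate}
\end{lemma}

\begin{proof}
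	Let $(x, k)$ be an instance.
	\begin{enumerate}[label=\alph*)]
		\item By Lemma \ref{lem:conflict} a), there is a least $n$ such that no $k$-conflict at $s = \seg{x}{n}$ is realized. This is a property of $s$ and $k$ alone, so $n$ depends continuously on $(x, k)$. We return $n$ and $\F := \{a \subseteq n : X_{s, a} \neq \emptyset\}$.

		\item By Lemma \ref{lem:conflict} b), we can find in the same way an $n$ such that no $k$-conflict at $s = \seg{x}{n}$ is chained. Let $\pi$ range over the finitely many $k$-conflicts at $s$. We put
		\begin{equation*}
			I := \{(\pi, j) : 0 < j < k\} \quad\text{and}\quad O := \{(\pi, j) \in I : x \notin F^\pi_j\}\text{.}
		\end{equation*}
		Let $d_\pi < k$ be the number of pairs in $O$ with first component $\pi$. Since the sets $F^\pi_j$ increase from $F^\pi_0 = \emptyset$ to $F^\pi_k = \Baire$, we have $x \in F^\pi_{d_\pi + 1} \setminus F^\pi_{d_\pi}$. By the definition of $F^\pi_{d_\pi}$, this implies
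		\begin{equation}\tag{$+$}
			P(x) \cap n \neq \pi(d_\pi) \quad \text{for all $\pi$.}
		\end{equation}

		As the sets $F^\pi_j$ are closed, we can enumerate $O$ continuously in $x$ and without repetitions. Consider the listings of $I$ that begin with the elements of $O$ in the order of this enumeration. They form a nonempty finite set, and we can enumerate all other listings of $I$. Hence, one use of $\Path_0$ gives us such a listing.

		For $t \leq \lvert I \rvert$, let $d_\pi(t)$ be the number of pairs with first component $\pi$ among the first $t$ entries of the listing. This is a nondecreasing function of $t$ with values below $k$, and $d_\pi(\lvert O \rvert) = d_\pi$. We call $a \subseteq n$ \emph{admissible at $t$} if $a \neq \pi(d_\pi(t))$ for all $\pi$. We return $n$ and the family $\F$ of all sets that are admissible at some $t$.

		By ($+$), the set $P(x) \cap n$ is admissible at $\lvert O \rvert$. Assume that $a_0, \dots, a_{k-1} \in \F$ have empty intersection. After reordering, each $a_j$ is admissible at some $t_j$ with $t_0 \leq \dots \leq t_{k-1}$. Now, $\pi := (a_0, \dots, a_{k-1})$ is one of our conflicts, and $j \mapsto d_\pi(t_j)$ is a nondecreasing map from $k$ to $k$. Such a map has a fixed point $j$. But then $a_j = \pi(d_\pi(t_j))$, so $a_j$ is not admissible at $t_j$, a contradiction.\qedhere
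	\end{enumerate}
\end{proof}

\section{Forcing with Norms and the Characterization of Reversals}

We show that approximations suffice to choose solutions of little computational power. Up to and including Lemma \ref{lem:forcing}, we fix sets $S_i \subseteq \N$ and an oracle $w$ that computes, uniformly in $i$ and $k \geq 2$, a $k$-approximation $(n_{i,k}, \F_{i,k})$ of $S_i$. The sets $S_i$ need not be definable from $w$ in any way.

\begin{definition}[Norms]
	A \emph{letter} is a pair $(k, b)$ of natural numbers with $k \geq 2$. It is \emph{correct at $i$} if $b \in S_i$. For a finite set $E$ of letters, let $\norm{E}_i$ be the least $j$ with the following property: for every $k \geq 2$, there is a family $\mathcal{G} \subseteq \F_{i,k}$ with at most $j$ members such that no $b < n_{i,k}$ with $(k, b) \in E$ belongs to all members of $\mathcal{G}$. If there is no such $j$, we put $\norm{E}_i := \infty$.
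\end{definition}

The norms are uniformly computable in $w$, and they have the following properties:
\begin{enumerate}[label=(N\arabic*)]
	\item $\norm{E \cup E'}_i \leq \norm{E}_i + \norm{E'}_i$, by taking the union of the families.
	\item If no letter in $E$ is correct at $i$, then $\norm{E}_i \leq 1$, by taking $\mathcal{G} = \{S_i \cap n_{i,k}\}$.
	\item $\norm{\{k\} \times n_{i,k}}_i > k$, since any $k$ members of $\F_{i,k}$ intersect.
\end{enumerate}

\begin{definition}[Bushy trees]
	Let $j \geq 1$, and let $\sigma$ be a string of letters. A finite tree of strings with root $\sigma$ is \emph{$j$-bushy} if, at each node $\tau$ that is not a leaf, the set $E$ of letters leading to the children of $\tau$ satisfies $\norm{E}_{\lvert \tau \rvert} > j$. A set $B$ of strings is \emph{$j$-big above $\sigma$} if it contains all leaves of such a tree, and \emph{$j$-small above $\sigma$} otherwise.
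\end{definition}

The tree may consist of its root alone. Hence, a set that is $j$-small above $\sigma$ does not contain $\sigma$.

\begin{lemma}\label{lem:bushy}\mbox{}
	\begin{enumerate}[label=\alph*)]
		\item If $B$ is $j$-small and $B'$ is $j'$-small above $\sigma$, then $B \cup B'$ is $(j + j')$-small above $\sigma$.
		\item If $B$ is $j$-small above $\sigma$, then every $j$-bushy tree with root $\sigma$ has a leaf above which $B$ is $j$-small.
		\item The set $W$ of all strings $\tau$ such that some $\tau(i)$ is not correct at $i$ is $1$-small above the empty string.
	\end{enumerate}
\end{lemma}

\begin{proof}
	For a), consider a $(j + j')$-bushy tree with root $\sigma$ and leaves in $B \cup B'$. By (N1) and induction from the leaves, $B$ is $j$-big or $B'$ is $j'$-big above each of its nodes. At the root, this is a contradiction. For b), if $B$ were $j$-big above each leaf, we could attach the witnessing trees to the leaves and find that $B$ is $j$-big above $\sigma$. For c), by (N2), we can follow correct letters from the root of any $1$-bushy tree to a leaf.
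\end{proof}

We say that a function $f \colon \N \to \N$ \emph{escapes} $w$ if, for every total $h \leT w$, there is an $e$ with $h(e) < f(e)$.

\begin{lemma}\label{lem:forcing}\mbox{}
	\begin{enumerate}[label=\alph*)]
		\item Let $\beta \colon \N \to \N$ be computable and $T_e \subseteq \beta(e)$ for all $e$. If $w$ computes no element of $\prod_e T_e$, then there is a $y \in \prod_i S_i$ such that $w \oplus y$ computes no element of $\prod_e T_e$.
		\item If $f_0$ and $f_1$ escape $w$, then there is a $y \in \prod_i S_i$ such that both escape $w \oplus y$.
	\end{enumerate}
\end{lemma}

\begin{proof}
	We construct an increasing sequence of strings $\sigma$ and an increasing sequence of sets $B$. Each $B$ is closed under extension of strings, and it is $j$-small above the current $\sigma$ for some $j$. We start with the empty string and $W$. By (N3) and Lemma \ref{lem:bushy} b), we can always extend $\sigma$ by one letter, and we do so after each step. The resulting infinite sequence $\eta$ of letters has no initial segment in any of the sets $B$. In particular, the second components of its letters form an element $y \leT \eta$ of $\prod_i S_i$. It remains to describe the step for a functional $\Phi$, given $\sigma$, $B$, and $j$.
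	\begin{enumerate}[label=\alph*)]
		\item Let $C_{e,v}$ be the set of all $\tau$ such that $\Phi^{w \oplus \tau}(e)$ converges to $v$. Assume that there is an $e$ such that $C_{e,v}$ is $j$-small above $\sigma$ for all $v < \beta(e)$. We add these sets to $B$. By Lemma \ref{lem:bushy} a), the result is $j(\beta(e) + 1)$-small above $\sigma$. This ensures that $\Phi^{w \oplus \eta}(e)$ does not converge to a value below $\beta(e)$.

		Otherwise, for each $e$, we search for a value $h(e) < \beta(e)$ and a $j$-bushy tree with root $\sigma$ whose leaves lie in $C_{e, h(e)}$. The trees are finite, so $h \leT w$. Hence, $h(e) \notin T_e$ for some $e$. We use Lemma \ref{lem:bushy} b) to extend $\sigma$ to a leaf of the tree for this $e$. In both cases, $\Phi^{w \oplus \eta}$ is not an element of $\prod_e T_e$.

		\item We treat each $f \in \{f_0, f_1\}$ in a separate step. Let $C_e$ be the set of all $\tau$ such that $\Phi^{w \oplus \tau}(e)$ converges. If some $C_e$ is $j$-small above $\sigma$, we add it to $B$, and $\Phi^{w \oplus \eta}$ is partial. Otherwise, for each $e$, we search for a $j$-bushy tree with root $\sigma$ and leaves in $C_e$. Let $h(e)$ be the largest value of $\Phi^{w \oplus \tau}(e)$ on its leaves. Since $h \leT w$, we have $h(e) < f(e)$ for some $e$. Extending $\sigma$ to a leaf as before ensures $\Phi^{w \oplus \eta}(e) < f(e)$.\qedhere
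	\end{enumerate}
\end{proof}

\begin{theorem}\label{thm:wkl}
	Let $P$ be a first-order problem. The following are equivalent:
	\begin{enumerate}[label=\alph*)]
		\item $\LLPO_k \leW P$ for some $k \geq 2$.
		\item $\Seq(P) \cone \WKL_0$.
		\item $\Seq(P) \cone \WWKL_0$.
	\end{enumerate}
\end{theorem}

\begin{proof}
	The direction ``a) $\Rightarrow$ b)'' is Lemma \ref{lem:easy} d), and ``b) $\Rightarrow$ c)'' is trivial. For ``c) $\Rightarrow$ a)'', assume that a) fails, and let $z$ be given. We construct an ideal that contains $z$ and satisfies $\Seq(P)$ but not $\WWKL_0$. By Lemma \ref{lem:approx} a), we may enlarge $z$ so that it computes a map solving $\App(P)$. Let $T_e$ be the set of all $v < 2^{e+2}$ except for $\varphi^z_e(e)$. Then $z$ computes no element of $T := \prod_e T_e$.

	We choose $z = w_0 \leT w_1 \leT \dots$ such that no $w_s$ computes an element of $T$. At step $s$, we treat one $w_s$-computable sequence $(x_i)_i$ of instances of $P$, or do nothing. We arrange the steps so that each sequence of instances that is computable in some $w_s$ is eventually treated. Since $z \leT w_s$, the oracle $w_s$ computes approximations of the sets $S_i := P(x_i)$. We take $y$ from Lemma \ref{lem:forcing} a), and put $w_{s+1} := w_s \oplus y$.

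	The ideal generated by all $w_s$ satisfies $\Seq(P)$ and does not meet $T$. If we write the $e$-th value as a block of $e + 2$ bits, then $T$ becomes a $\Pi^0_1(z)$-class of measure at least $1 - \sum_e 2^{-e-2} = 1/2$. Hence, the ideal does not satisfy $\WWKL_0$.
\end{proof}

\begin{theorem}\label{thm:aca}
	Let $P$ be a first-order problem. The following are equivalent:
	\begin{enumerate}[label=\alph*)]
		\item $\CARD_k \leW P$ for some $k \geq 2$.
		\item $\Seq(P) \cone \ACA_0$.
		\item $\Seq(P) + \WKL_0 \cone \SADS$.
	\end{enumerate}
\end{theorem}

\begin{proof}
	The direction ``a) $\Rightarrow$ b)'' is Lemma \ref{lem:easy} e), and ``b) $\Rightarrow$ c)'' holds since $\ACA_0$ proves $\SADS$. For ``c) $\Rightarrow$ a)'', assume that a) fails, and let $z$ be given. By Lemma \ref{lem:approx} b), we may enlarge $z$ so that it computes a reduction of $\App(P)$ to $\Path_0$.

	Let $L$ be the order from Theorem \ref{thm:known} f) for $z$. Let $U_0$ and $U_1$ be its parts of type $\omega$ and $\omega^*$. For $l < 2$, let $f_l(e)$ be the least natural number greater than $e$ that lies in $U_l$. We claim that $f_0$ escapes an oracle $w \geq_{\mathrm{T}} z$ if and only if $w$ computes no infinite ascending sequence. Such a sequence lies in $U_0$, so searching it for a number greater than $e$ gives a bound for $f_0(e)$. Conversely, let $h \geq f_0$. The $L$-least element of $\{e + 1, \dots, h(e)\}$ lies in $U_0$. Thus, $h \oplus z$ enumerates an infinite subset of $U_0$, and hence computes an ascending sequence. The same argument applies to $f_1$ and descending sequences. In particular, $f_0$ and $f_1$ escape $z$.

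	We choose $z = w_0 \leT w_1 \leT \dots$ such that $f_0$ and $f_1$ escape each $w_s$. At step $s$, we first apply Theorem \ref{thm:known} c) to the class of $\{0,1\}$-valued DNC functions relative to $w_s$. This gives a $g$ such that both functions escape $w := w_s \oplus g$, and $w$ computes an element of every nonempty $\Pi^0_1(w_s)$-class. Then we treat one $w_s$-computable sequence $(x_i)_i$ of instances, with the same bookkeeping as in the previous proof. The reduction maps each pair $(x_i, k)$ to a nonempty closed set. The product of these sets is a $\Pi^0_1(w_s)$-class. Therefore, $w$ uniformly computes $k$-approximations of the sets $S_i := P(x_i)$. We take $y$ from Lemma \ref{lem:forcing} b), and put $w_{s+1} := w \oplus y$. If no sequence is treated, we put $w_{s+1} := w$.

	The ideal generated by all $w_s$ satisfies $\Seq(P)$ and $\WKL_0$. It contains $L$, but no infinite ascending or descending sequence for $L$.
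\end{proof}

The next corollary shows that several problems cannot achieve together what none of them achieves with one use.

\begin{corollary}
	Let $P_0, P_1, \dots$ be first-order problems, and let $S$ be the conjunction of all $\Seq(P_i)$.
	\begin{enumerate}[label=\alph*)]
		\item If $S \cone \WWKL_0$, then $\LLPO_k \leW P_i$ for some $i$ and $k$.
		\item If $S + \WKL_0 \cone \SADS$, then $\CARD_k \leW P_i$ for some $i$ and $k$.
	\end{enumerate}
\end{corollary}

\begin{proof}
	Let $P$ be the coproduct, i.e.~$P(i, x) := P_i(x)$. Since $\Seq(P)$ implies $S$, the respective theorem gives a reduction to $P$. By continuity, there are $t$ and $i$ such that all instances beginning with $t$ zeros are sent to the summand $P_i$. Prefixing zeros to an instance of $\LLPO_k$ or $\CARD_k$ does not change its solutions.
\end{proof}

Finally, we pass from $\omega$-models to provability. Let $\mathrm{T}_z$ be the classical theory $\RCA_0$ with a constant for $z$, together with all true $\Pi^1_1$-sentences about $z$.

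\begin{corollary}\label{cor:provable}
	Let the instances and solutions of $P$ be defined by arithmetical formulas. Then Theorems \ref{thm:proofs}, \ref{thm:wkl}, and \ref{thm:aca} remain true if each assertion $S \cone T$ is replaced by ``$\mathrm{T}_z + S$ proves $T$ for some $z$''.
\end{corollary}

\begin{proof}
	Every ideal that contains $z$ is a model of $\mathrm{T}_z$, so provability implies $S \cone T$. Conversely, if $S \cone T$ holds, then the theorems provide reductions, and we choose $z$ as in the proof of Lemma \ref{lem:easy}. In each case, that proof describes a $z$-computable transformation from inputs for the conclusion to inputs for the premise. It shows that the transformed input is always valid, and that each of its solutions computes, together with $z$ and the original input, a solution for the latter. These assertions are true $\Pi^1_1$-sentences about $z$. From them, $\RCA_0$ derives the implications of Lemma \ref{lem:easy}. The remaining implications follow since $\WKL_0$ proves $\WWKL_0$ and $\ACA_0$ proves $\SADS$.
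\end{proof}

\section{Counterexamples to Stronger Characterizations}

\subsection{Needing an oracle}

We cannot replace continuous reductions by computable ones, even if the implication holds in all ideals. Let the instances of $P$ be the pairs $(n, x)$ with $\emptyset' \leT x$, and let the only solution be $\emptyset'(n)$. Every ideal satisfies $\Seq(P)$, since an ideal that contains an instance contains $\emptyset'$. But every string extends to some $x$ with $\emptyset' \leT x$. Hence, from a Turing functional solving $P$, we could compute $\emptyset'$ by searching for a convergent computation.

\subsection{Needing more than two values}

We cannot fix $k = 2$ in Theorems \ref{thm:wkl} and \ref{thm:aca}. It is known that $\LLPO_2 \nleW \LLPO_3$ (cf.~\cite{weihrauch}). Assume that $H$ and $K$ reduce $\CARD_2$ to $\CARD_3$. For the zero sequence $c$, the map $K$ returns $1$ on both solutions of $H(c)$, after reading a finite part of $c$. Let $c'$ agree with $c$ on this part and have limit $1$. Then $H(c)$ and $H(c')$ have a common solution, on which $K$ returns the forbidden value for $c'$.

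\subsection{Solutions in Baire space}

\subsubsection*{The counterexample}

Let $P(x)$ consist of all $y \in \Cantor$ with $y(e) \neq \varphi^x_e(e)$ for all but finitely many $e$. An ideal satisfies $\Seq(P)$ if and only if it satisfies $\WKL_0$. However, every binary string extends to a solution of every instance. Thus, if a reduction of a first-order problem to $P$ returns a number after reading finite parts of an instance and a solution, then this number is correct for all nearby instances (cf.~the densely realized problems of \cite{BHK}). In particular, no $\LLPO_k$ reduces to $P$. So Theorem \ref{thm:wkl} fails for solutions in Baire space, and implication between sequential forms does not imply reducibility in general.

\subsubsection*{The fix}

The implication above uses finite advice to correct a solution. We can rule this out by asking that the implication persists when the problems are interleaved with an auxiliary function. This leads to a characterization for arbitrary problems, in which the number of uses is finite but not fixed.

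\begin{definition}[Programs]
	A \emph{program} is a code for a partial continuous map that sends a finite list of answers either to a new query or to the command to halt. An instance of $R^\diamond$ is a program that, whenever its queries are answered by solutions with respect to $R$, is defined, asks only instances of $R$, and halts after finitely many queries. Its solutions are the complete lists of answers of such runs. We write $R \sqcup R'$ for the coproduct of two problems.
\end{definition}

The operator $\diamond$ is due to Neumann and Pauly \cite{NP}. The relation $Q \leW P^\diamond$ is the continuous version of the generalized Weihrauch reducibility of Hirschfeldt and Jockusch \cite{HJ}.

\begin{theorem}\label{thm:general}
	Let $P$ and $Q$ be arbitrary problems. The following are equivalent:
	\begin{enumerate}[label=\alph*)]
		\item $Q \leW P^\diamond$.
		\item There is a $z$ such that, for every partial function $Z$ on $\Baire$, every ideal that contains $z$ and satisfies $\Seq((P \sqcup Z)^\diamond)$ also satisfies $\Seq((Q \sqcup Z)^\diamond)$.
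	\end{enumerate}
\end{theorem}

\begin{proof}
	For ``a) $\Rightarrow$ b)'', let $z$ compute the reduction, and replace each query to $Q$ by the corresponding program for $P$.

	For ``b) $\Rightarrow$ a)'', assume $Q \nleW P^\diamond$, so $\dom(Q) \neq \emptyset$, and let $z$ be given. We choose \emph{keys} $r_n \in \Baire$, instances $u_n$ of $Q$, and oracles $w_0 \leT w_1 \leT \dots$ such that $w_n$ computes $z$, $r_n$, and $u_n$, but not $r_{n+1}$. We define
	\begin{equation*}
		Z(n, r_n, v) := (r_{n+1}, u_{n+1}) \quad \text{for $v \in Q(u_n)$,}
	\end{equation*}
	and leave $Z$ undefined elsewhere. We call the first component of a query to $Z$ its \emph{level}. Let $\mathcal{I}$ be the ideal generated by all $w_n$. It contains the sequence whose $n$-th program starts from $(r_0, u_0)$ and alternates $n$ times between $Q$ and $Z$. Each sequence of solutions for it computes $(r_n)_n$, which is not in $\mathcal{I}$. So $\mathcal{I}$ does not satisfy $\Seq((Q \sqcup Z)^\diamond)$.

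	It remains to make the choices in such a way that $\mathcal{I}$ satisfies $\Seq((P \sqcup Z)^\diamond)$. We choose $r_0$ and $u_0$ arbitrarily. By bookkeeping, it suffices to treat one $w_n$-computable sequence $(p_e)_e$ of programs at step $n + 1$. First, we choose an $r_{n+1}$ that is not computable in $w_n$ and respects the finitely many restrictions imposed at earlier steps.

	For $u \in \dom(Q)$, consider the runs of the programs $p_e$ under the tentative choice $u_{n+1} = u$, which determines $Z$ on all levels up to $n$. We stop a run and call it \emph{successful} when it asks $(n + 1, r_{n+1}, v)$ with $v \in Q(u)$. We call a run \emph{faulty} if it is infinite, if the program becomes undefined, or if it reaches any other query that is neither an instance of $P$ nor an instance of $Z$ of level at most $n$. Every maximal run halts, is successful, or is faulty.
	\begin{itemize}
		\item Some $u$ leads to a faulty run of some $p_e$: We put $u_{n+1} := u$. If the run ends with a query $(i, r, v)$ for $i > n + 1$, we impose the restriction $r_i \neq r$. Then $p_e$ is not an instance of $(P \sqcup Z)^\diamond$, and the sequence needs no solutions.

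		\item There are no faulty runs: We claim that, for some $u$, every $p_e$ has a halting run. Otherwise, for each $u$, some $p_e$ has only successful runs. Then we can solve $Q$ at $u$ as follows. We run $p_0, p_1, \dots$ one after the other. We pass their queries for $P$ on to $P$, and answer each query of level $i \leq n$ by $(r_{i+1}, u_{i+1})$. Each of these runs is finite, and eventually one of them makes a query of level $n + 1$. This query contains a solution for $u$. The procedure is computable from $u$, $w_n$, and $r_{n+1}$, so it contradicts $Q \nleW P^\diamond$. We now let $u_{n+1}$ be as in the claim, choose a halting run of each $p_e$, and let $w_{n+1}$ compute the sequence of these runs.\qedhere
	\end{itemize}
\end{proof}

\end{document}
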